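\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\newcommand\Prob{{\mathbb P}}
\newcommand\Ex{{\mathbb E}}
\newcommand\C{{\mathbb C}}
\newcommand\loc{{\mathrm{loc}}}
\newcommand\Mfin{\mathfrak{M}_{\mathrm{fin}}}
\newcommand\Conf{{\mathrm{Conf}}}
\newcommand\scrI{{\mathscr I}}
\newcommand\KK{{\mathcal K}}
\newcommand\OO{{\mathcal O}}
\newcommand\WW{{\mathcal W}}
\newcommand\CC{{\mathcal C}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Convergence of determinantal measures]{Necessary and Sufficient Conditions for the Convergence of Finite and Infinite Determinantal Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

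\begin{abstract}
Locally trace-class convergence of positive contractions implies weak convergence of their determinantal measures. We prove the converse: the measures converge only if the operators converge up to explicit symmetries. In particular, weak convergence together with local $L_1$-convergence of the first correlation function implies local convergence in total variation. We also find all weak limits of determinantal measures. For induced processes, finite-rank perturbations and infinite determinantal measures, we replace Bufetov's sufficient conditions for tightness and convergence by necessary and sufficient ones. His assumption that no trace be lost in the limit is relaxed to a loss smaller than $1$, and the constant $1$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper returns to the convergence theory that Bufetov \cite{B2} developed for the ergodic decomposition of infinite Pickrell measures. Its aim is to replace the sufficient conditions of that theory by necessary and sufficient ones. Statements of \cite{B2} are cited, in the numbering of the arXiv version, as Proposition II.2.1 and so on. As in \cite{B2}, all kernels are Hermitian.

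Section 2 deals with determinantal probability measures. Convergence of operators in the locally trace-class topology implies weak convergence of the measures (Proposition II.2.1; see also Shirai and Takahashi \cite{ST}). Our main result, Theorem \ref{main}, is the converse. For a real limit kernel $K$, such as the sine, Airy or Bessel kernel, it says that $\Prob_{K_n}\to\Prob_K$ if and only if $U_nK_nU_n^*\to K$ locally in trace norm, where the unitary operators $U_n$ are block-diagonal with respect to partitions of vanishing mesh. The $U_n$ can be taken to be multiplication operators exactly when the convergence holds locally in total variation. For a complex kernel one more symmetry appears, a partial complex conjugation. The proof passes through a description of all weak limits of determinantal measures. That Poisson processes are among these limits is well known, see \cite{DV, Ly}.

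A converse must in particular decide when two operators induce the same measure. For finite matrices this was settled by Chatterjee, Ghosh, Gurjar and Raj \cite{CGGR}, following Loewy \cite{Lo}. Kernels on arbitrary sets were treated by Stevens \cite{St} in the symmetric case and by Mantelos \cite{Ma} under a nondegeneracy condition. From the theorem of \cite{CGGR} we derive the answer for all locally trace-class positive contractions.

Section 3 treats induced processes, finite-rank perturbations and infinite determinantal measures together. Theorem \ref{criterion} is a criterion for their convergence. Propositions II.2.3 and II.2.6 assume that the traces of $\sqrt{1-g}\,\Pi_n\sqrt{1-g}$ converge to the trace of the limit. The later theorem of Claeys and Silva \cite{CS} on deformed biorthogonal ensembles, which also covers non-Hermitian kernels, rests on dominated convergence of the kernels. Theorem \ref{threshold} shows that any loss of trace smaller than $1$ is harmless, that a loss equal to $1$ can destroy convergence, and that a loss $\delta$ produces an error of rank at most $\delta$.

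In Section 4, configurations are coded by finite measures, as in \cite{B2}. We give criteria for tightness and for convergence in this finer topology. The last of them, Theorem \ref{final}, is the exact form of Proposition II.3.13, the concluding result of \cite{B2}.

\section{Convergence of determinantal probability measures}

\subsection{Notation and standard facts}

Let $E$ be a metric space whose closed bounded sets are compact, let $\mu$ be a sigma-finite Borel measure on $E$, and write $L_2=L_2(E,\mu)$. Functions are identified with multiplication operators. The trace class and the Hilbert--Schmidt class are denoted by $\scrI_1$ and $\scrI_2$. The space $\scrI_{1,\loc}$ carries the metrizable topology of the seminorms $\|\chi_BK\chi_B\|_1$, where $B$ is a bounded Borel set. We use the following form of Gr\"umm's theorem \cite[Chapter 2]{Si}.

\smallskip
(G) \emph{If positive operators $T_n$ converge weakly to $T$, then $\liminf\tr T_n\ge\tr T$. If, moreover, $\tr T_n\to\tr T<\infty$, then $T_n\to T$ in $\scrI_1$.}
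\smallskip

For a bounded positive operator $K$, define a measure $\xi_K=\rho_K\mu$ by $\xi_K(B)=\tr\chi_BK\chi_B$, and write $\xi_K(h)=\int h\,d\xi_K$. Let $\KK$ be the set of positive contractions in $\scrI_{1,\loc}$. Each $K\in\KK$ can be written as $AA^*$ with $A\colon\ell_2\to L_2$, and for any such $A$ there is a Borel field of unit vectors $\psi(x)\in\ell_2$ such that
\begin{equation}\label{gram}
\begin{gathered}
(Av)(x)=\sqrt{\rho_K(x)}\,\langle v,\psi(x)\rangle,\qquad A^*hA=\int h\,p_{\psi}\,d\xi_K,\\
K(x,y)=\sqrt{\rho_K(x)\rho_K(y)}\,\langle\psi(y),\psi(x)\rangle .
\end{gathered}
\end{equation}
Here $p_\psi$ is the orthogonal projection onto $\C\psi$.

Let $\Conf(E)$ be the space of integer-valued Radon measures on $E$ with the vague topology. Set $\#_h(X)=\sum_{x\in X}h(x)$ and $\Psi_g(X)=\prod_{x\in X}g(x)$. The determinantal measure $\Prob_K$ has correlation functions $\det K(x_i,x_j)$. For $0\le h\le1$ with $\xi_K(h)<\infty$ it satisfies
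\begin{equation}\label{gen}
\Ex_K\Psi_{1-h}=\det(1-A^*hA)\le e^{-\xi_K(h)},
\end{equation}
see \cite{Ly,ST}. By monotonicity, $\Ex_K\Psi_{1-h}=0$ if $\xi_K(h)=\infty$. Weak convergence of probability measures on $\Conf(E)$ is equivalent to convergence of the expectations of $\Psi_{1-h}$ for all $h\in C_c(E)$ with $0\le h\le1$, see \cite{Ka}.

For $0\le h\le 1$, the variance of $\#_h$ under $\Prob_K$ is at most its mean $\xi_K(h)$. Chebyshev's inequality therefore gives the following.

\smallskip
(U) \emph{A family of such random variables is tight if and only if their means are bounded. In this case their second moments are bounded too.}
\smallskip

In particular, if the measures $\Prob_{K_n}$ converge weakly, then the $\xi_{K_n}$ converge vaguely to the intensity of the limit.

\subsection{A transport inequality}

For a bounded Borel function $f\ge0$, set
$$
\WW_f(\Prob,\Prob')=\inf\Ex\int f\,d|X-X'|,
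$$
the infimum being taken over all couplings $(X,X')$ of $\Prob$ and $\Prob'$. This quantity satisfies the triangle inequality. For $f=\chi_B$ it bounds the total variation distance between the laws of the configurations restricted to $B$.

\begin{proposition}\label{transport}
If $K,K'\in\KK$ and $\xi_K(f),\xi_{K'}(f)<\infty$, then
$$
\WW_f(\Prob_K,\Prob_{K'})\le\|\sqrt f(K-K')\sqrt f\|_1,
$$
with equality if $K\le K'$.
\end{proposition}

{\bf Remark.} Trace-norm bounds for the number of particles in a set are known, see e.g.\ \cite{Cai}. The idea of estimating transport distances between determinantal measures by monotone couplings is taken from Lyons and Thom \cite{LT}.

\begin{proof}
If $K\le K'$, then $\Prob_K$ and $\Prob_{K'}$ have a coupling with $X\subset X'$ (Goldman \cite{Go}, Lyons \cite[Section 3]{Ly}). Its cost is $\xi_{K'}(f)-\xi_K(f)$, and no coupling costs less.

In general, replace $K$ and $K'$ by their compressions to $\{f\ge\eps\}$ multiplied by $1-\eps$. This amounts to deleting particles, at a cost that tends to $0$ with $\eps$, and it does not increase the right-hand side. We may thus assume that $K,K'\le1-\eps$ act on $L_2(\{f\ge\eps\})$. Set
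$$
T_\pm=f^{-1/2}\bigl(\sqrt f(K'-K)\sqrt f\bigr)_\pm f^{-1/2},\qquad K_j=K+\tfrac jN(K'-K).
$$
If $N\ge\|T_+\|/\eps$ and $0\le j<N$, then the operator $K_j+T_+/N=K_{j+1}+T_-/N$ lies in $\KK$ and dominates both $K_j$ and $K_{j+1}$. Hence
$$
\WW_f(\Prob_{K_j},\Prob_{K_{j+1}})\le N^{-1}\tr\sqrt f(T_++T_-)\sqrt f=N^{-1}\|\sqrt f(K-K')\sqrt f\|_1 .
$$
It remains to sum over $j$.
\end{proof}

\subsection{Weak limits of determinantal measures}

Call a pair $(\xi,\omega)$ \emph{admissible} if $\xi$ is a Radon measure on $E$ and $\omega(x)$ is a Borel field of positive operators on $\ell_2$ with $\tr\omega(x)\le1$ and $\int\omega\,d\xi\le1$. Put $M(h)=\int h\,\omega\,d\xi$ and $\nu=(1-\tr\omega)\xi$, and define $\Prob_{\xi,\omega}$ by
\begin{equation}\label{limitlaw}
\int\Psi_{1-h}\,d\Prob_{\xi,\omega}=e^{-\nu(h)}\det(1-M(h))=e^{-\xi(h)}{\det}_2(1-M(h)).
\end{equation}
Here ${\det}_2$ is the regularized determinant, which is continuous on $\scrI_2$ \cite[Chapter 9]{Si}. To construct this measure, let $A\colon\ell_2\to L_2(E,\xi;\ell_2)$ be the contraction $Av=\omega(\cdot)^{1/2}v$. Take the determinantal process induced by $AA^*$ on $E\times\mathbb N$, project it to $E$, and add an independent Poisson process of intensity $\nu$. Note that $\Prob_K=\Prob_{\xi_K,p_\psi}$ by \eqref{gram}.

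\begin{proposition}\label{limits}
\leavevmode
\begin{enumerate}
\item Let $K_n\in\KK$, and let $\xi_{K_n}$ converge vaguely to a Radon measure $\xi$. Then, along a subsequence, there are factorizations $K_n=A_nA_n^*$ and an admissible pair $(\xi,\omega)$ such that
\begin{equation}\label{Mconv}
A_n^*hA_n\to M(h)\ \text{ in }\scrI_2\quad\text{for all }h\in C_c(E).
\end{equation}
Along this subsequence, $\Prob_{K_n}\to\Prob_{\xi,\omega}$.
\item If $\Prob_{\xi,\omega}=\Prob_K$ with $K\in\KK$, then $\xi=\xi_K$, and $\omega(x)$ is a projection of rank one for $\xi$-almost every $x$.
\item If $\mu$ is non-atomic and has full support, then the weak closure of $\{\Prob_K:K\in\KK\}$ is exactly the set of all the measures $\Prob_{\xi,\omega}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose a continuous function $\beta\colon E\to(0,1]$ with $\xi_{K_n}(\beta)\le1$ for all $n$. The operator $K_n^{1/2}\beta K_n^{1/2}$ has trace at most $1$ and the same null space as $K_n$. Let $e_{n,1},e_{n,2},\dots$ be its orthonormal eigenvectors with positive eigenvalues, in decreasing order of the eigenvalues. Let $A_n$ send the $j$-th basis vector of $\ell_2$ to $K_n^{1/2}e_{n,j}$, or to $0$ once the list is exhausted. Then $A_nA_n^*=K_n$, and $A_n^*\beta A_n$ is diagonal with $j$-th entry at most $1/j$. If $\pi_N$ is the projection onto the first $N$ coordinates and $|h|\le C\beta$, then
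\begin{equation}\label{tail}
\|A_n^*hA_n(1-\pi_N)\|_2\le C\,\|A_n^*\sqrt\beta\|_2\,\|\sqrt\beta A_n(1-\pi_N)\|\le CN^{-1/2}.
\end{equation}

The matrix entries of $B\mapsto A_n^*\chi_BA_n$ are complex measures of variation at most $1$. Along a subsequence they converge vaguely to measures $M_{ij}$. The matrix $(M_{ij})$ is positive semidefinite, its total mass is a contraction, and $\sum_jM_{jj}\le\xi$ by Fatou's lemma. Its density $\omega$ with respect to $\xi$ therefore gives an admissible pair. Entrywise convergence and \eqref{tail} imply \eqref{Mconv}. Finally,
$$
\Ex_{K_n}\Psi_{1-h}=e^{-\xi_{K_n}(h)}{\det}_2(1-A_n^*hA_n)
$$
converges to \eqref{limitlaw}.

(2) Replace $h$ by $zh$ in \eqref{limitlaw}. The logarithm equals
$$
-z\xi(h)-\tfrac12z^2\tr M(h)^2+O(z^3).
$$
Comparing this with the same expansion for $(\xi_K,p_\psi)$ and polarizing, we get $\xi=\xi_K$ and
$$
\tr\omega(x)\omega(y)=|\langle\psi(x),\psi(y)\rangle|^2\qquad\text{for $\xi\otimes\xi$-almost all }(x,y).
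$$
For almost every $x$, the vector $\psi(x)$ lies in the support of $\psi_*\xi$, so the essential supremum in $y$ of the right-hand side is $1$. The left-hand side is at most $\|\omega(x)\|$. Thus $1\le\|\omega(x)\|\le\tr\omega(x)\le1$, and $\omega(x)$ is a projection of rank one.

(3) By (U) and (1), every weak limit has the form $\Prob_{\xi,\omega}$. Conversely, fix an admissible pair. Given $n$, take a locally finite Borel partition $(B_j)$ of $E$ into sets of diameter at most $1/n$ with non-empty interior, for instance the Voronoi cells of a maximal $1/(2n)$-separated set. Choose integers $N_j>n\nu(B_j)$. On $\ell_2\oplus\bigoplus_j\C^{N_j}$, let $T_j$ act as $M(\chi_{B_j})$ on $\ell_2$, as the scalar $\nu(B_j)/N_j$ on $\C^{N_j}$, and as $0$ on the other summands. Then $\sum_jT_j\le1$.

Since $L_2(B_j,\mu)$ is infinite-dimensional, our space has an isometric embedding $J_j$ into it. Put $A_n=\sum_jJ_jT_j^{1/2}$ and $K_n=A_nA_n^*$. Then $A_n^*\chi_{B_j}A_n=T_j$, so that $K_n\in\KK$ and $\xi_{K_n}(B_j)=\xi(B_j)$. For $h\in C_c(E)$ with $0\le h\le1$, let $h_n=\sum_jh(x_j)\chi_{B_j}$, where $x_j\in B_j$. Then
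$$
\Ex_{K_n}\Psi_{1-h_n}=\det(1-M(h_n))\prod_j\Bigl(1-\frac{h(x_j)\nu(B_j)}{N_j}\Bigr)^{N_j},
$$
which converges to \eqref{limitlaw}. We may replace $h_n$ by $h$, because
\begin{equation}\label{step}
|\Psi_{1-h}-\Psi_{1-h_n}|\le\#_{|h-h_n|}
\end{equation}
and $\xi_{K_n}(|h-h_n|)\to0$.
\end{proof}

\subsection{From convergence of measures to convergence of operators}

Three kinds of symmetries enter the main theorem.

A \emph{gauge transformation} takes $K$ to $uK\bar u$, where $u$ is a Borel function with $|u|=1$.

Suppose that $Y\subset E$ is a Borel set and that $K(x,y)=a(x)b(y)$ for almost all $x\in Y$, $y\notin Y$, with $a,b\ge0$. The \emph{flip} along $Y$ replaces $K(x,y)$ by $\overline{K(x,y)}$ for $x,y\in Y$ and leaves the other values unchanged. The flip along $E$ is always defined and gives $\overline K$. Let $\OO(K)$ be the set of operators obtained from $K$ by finitely many gauge transformations and flips.

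Finally, a unitary operator on $L_2$ is \emph{$r$-local} if it commutes with the indicator functions of some countable Borel partition of $E$ into sets of diameter at most $r$. A sequence $U_n$ is \emph{asymptotically local} if $U_n$ is $r_n$-local with $r_n\to0$.

\begin{theorem}\label{main}
Let $K_n,K\in\KK$.
\begin{enumerate}
\item We have $\Prob_{K_n}\to\Prob_K$ weakly if and only if there are an asymptotically local sequence $U_n$ and operators $K_n'\in\OO(K)$ such that
\begin{equation}\label{mainconv}
U_nK_nU_n^*-K_n'\to0\ \text{ in }\scrI_{1,\loc}.
\end{equation}
\item The following are equivalent:
\begin{enumerate}
\item $\Prob_{K_n}\to\Prob_K$ weakly, and $\rho_{K_n}\to\rho_K$ in $L_{1,\loc}(E,\mu)$;
\item \eqref{mainconv} holds with $K_n'\in\OO(K)$ and with $U_n$ the multiplications by functions of modulus $1$;
\item for every bounded Borel set $B$, the restrictions of $\Prob_{K_n}$ to $B$ converge in total variation to that of $\Prob_K$.
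\end{enumerate}
\item If the kernel of $K$ is real, then in both statements one can take $K_n'=K$. If $\rk\chi_YK\chi_{E\setminus Y}\ge2$ whenever $Y$ and $E\setminus Y$ have positive $\xi_K$-measure, then one can take $K'_n\in\{K,\overline K\}$.
\end{enumerate}
\end{theorem}

{\bf Remark.} The rank condition in (3) holds for every real-analytic kernel of rank at least $2$ on a connected open subset of $\mathbb R^d$ with Lebesgue measure, such as the Ginibre and Bergman kernels. Indeed, a $2\times2$ minor that vanishes on a set of positive measure vanishes identically.

{\bf Remark.} Gauge transformations do not suffice in (1). If $K_n$ is the projection onto $\C\sin\pi nx$ in $L_2[0,1]$, then $\Prob_{K_n}$ converges to the law of one uniformly distributed particle weakly, but not in total variation.

We need the following proposition, which is proved in the next subsection.

\begin{proposition}\label{fibre}
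For $K\in\KK$, the set $[K]=\{K'\in\KK:\Prob_{K'}=\Prob_K\}$ is the closure of $\OO(K)$ in $\scrI_{1,\loc}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: sufficiency.} Assume \eqref{mainconv} and put $\widetilde K_n=U_nK_nU_n^*$. Since $\Prob_{K_n'}=\Prob_K$, Proposition \ref{transport} shows that $\Prob_{\widetilde K_n}\to\Prob_K$ in total variation on every bounded set. In particular, (b) implies (c).

Let $h\in C_c(E)$, $0\le h\le1$, and let $h_n$ be obtained by freezing $h$ at one point of each cell of the partition attached to $U_n$. Then $h_n\to h$ uniformly, with supports in a fixed bounded set. Since $h_n$ commutes with $U_n$, the functional $\Psi_{1-h_n}$ has the same mean under $\Prob_{K_n}$ and $\Prob_{\widetilde K_n}$. The measures $\xi_{K_n}$ and $\xi_{\widetilde K_n}$ agree on the cells, so both are bounded on bounded sets uniformly in $n$. Now \eqref{step} gives $\Prob_{K_n}\to\Prob_K$.

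Next assume (c), and couple the configurations so that they agree on $B$ with probability tending to $1$. By (U) and the Cauchy--Schwarz inequality, $\sup_{D\subset B}|\xi_{K_n}(D)-\xi_K(D)|\to0$. Thus (c) implies (a).

\emph{Step 2: the limit operator.} Assume that $\Prob_{K_n}\to\Prob_K$, and write $\xi=\xi_K$. By (U) and Proposition \ref{limits}, every subsequence has a further subsequence along which \eqref{Mconv} holds with $\omega=p_{\psi'}$, for some Borel field of unit vectors $\psi'$. In Steps 3 and 4 we work along this subsequence. Set $A'v=\sqrt{\rho_K}\langle v,\psi'\rangle$. Then $A'$ is a contraction and $A'^*hA'=M(h)$. Hence $K'=A'A'^*$ belongs to $[K]$.

\emph{Step 3: local unitary operators.} Let $B$ be a bounded Borel set with $\xi(\partial B)=0$. Approximating $\chi_B$ from above and from below by continuous functions, we see that $A_n^*\chi_BA_n\to A'^*\chi_BA'$ weakly and that $\|\chi_BA_n\|_2\to\|\chi_BA'\|_2$.

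Let $(e_j)$ be an orthonormal eigenbasis of $A'^*\chi_BA'$. For each $N$, the Gram matrix of the vectors $\chi_BA_ne_j$, $j\le N$, converges to that of the orthogonal vectors $\chi_BA'e_j$, $j\le N$. Apply the Gram--Schmidt process to the indices with $\chi_BA'e_j\ne0$. We obtain unitary operators $U_{n,B}$ on $L_2(B,\mu)$ with $U_{n,B}\chi_BA_ne_j\to\chi_BA'e_j$ for $j\le N$. Letting $N$ grow slowly with $n$, we get this for all $j$. Thus $U_{n,B}\chi_BA_n\to\chi_BA'$ weakly in the Hilbert space of Hilbert--Schmidt operators. As the norms converge, the convergence holds in $\scrI_2$.

Given $r>0$, take a locally finite partition of $E$ into such sets $B$ of diameter at most $r$, and put $U_n=\bigoplus_BU_{n,B}$. Then $\chi_D(U_nA_n-A')\to0$ in $\scrI_2$ for every bounded Borel set $D$, whence
\begin{equation}\label{subseq}
U_nK_nU_n^*\to K'\in[K]\ \text{ in }\scrI_{1,\loc}.
\end{equation}
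Letting $r$ decrease slowly with $n$, we obtain \eqref{subseq} with an asymptotically local sequence.

\emph{Step 4: gauge transformations.} Assume (a), and let $\psi_n$ correspond to $A_n$ as in \eqref{gram}. By \eqref{Mconv} and the convergence of $\rho_{K_n}$, we have
$$
\int h\,p_{\psi_n}\,d\xi\to\int h\,p_{\psi'}\,d\xi\ \text{ in }\scrI_2
$$
for $h\in C_c(E)$, and then, by density, for all $h\in L_1(E,\xi)$. For bounded $B$, it follows that $p_{\psi_n}\to p_{\psi'}$ weakly in $L_2(B,\xi;\scrI_2)$. Pairing with $p_{\psi'}$ gives
$$
\int_B|\langle\psi_n,\psi'\rangle|^2\,d\xi\to\xi(B).
$$
Choose $u_n$ of modulus $1$ with $\langle\bar u_n\psi_n,\psi'\rangle\ge0$. Then $\int_B\|\bar u_n\psi_n-\psi'\|^2d\xi\to0$, and so
$$
\|\chi_B(u_nA_n-A')\|_2^2=\int_B\bigl\|\sqrt{\rho_{K_n}}\,\bar u_n\psi_n-\sqrt{\rho_K}\,\psi'\bigr\|^2d\mu\to0 .
$$
Thus \eqref{subseq} holds with $U_n=u_n$.

\emph{Step 5: the whole sequence.} Let $\mathrm{dist}$ be a translation-invariant metric for the topology of $\scrI_{1,\loc}$. Let $c_n$ be the infimum of $r+\mathrm{dist}(UK_nU^*,\OO(K))$ over $r>0$ and $r$-local $U$. By \eqref{subseq} and Proposition \ref{fibre}, every subsequence of $c_n$ has a subsequence tending to $0$. Hence $c_n\to0$, which proves (1). The same argument, with $U$ restricted to multiplication operators, shows that (a) implies (b).

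Up to gauge, a flip depends only on $Y$ and on the gauge class of the kernel; this is checked at the start of the next subsection. A real block of rank one is made nonnegative by a gauge with values $\pm1$, and flips do not change a real kernel. Under the assumptions of (3), therefore, $\OO(K)$ consists of the gauge transforms of $K$, respectively of $K$ and $\overline K$. The gauge can be absorbed into $U_n$.
\end{proof}

\subsection{Equivalent kernels and the proof of Proposition \ref{fibre}}

We start with Hermitian matrices $\Gamma$ indexed by an arbitrary set $I$. Write $\Gamma[Y,Z]$ for a block, $\Gamma[Y]$ for $\Gamma[Y,Y]$, and $\sim$ for equality up to gauge. Call $\Gamma$ \emph{connected} if the graph of its nonzero entries is connected. Call $Y\subset I$ a \emph{cut} if
$$
r(Y):=\rk\Gamma[Y,I\setminus Y]\le1 .
$$
The complement of a cut is a cut. A suitable gauge makes the block of a cut nonnegative, and then the flip $\Gamma^Y$ is defined. Two such gauges differ by a function $u$ that is constant, say equal to $1$, on the nonzero rows and columns of the block. The two flips then differ by the gauge equal to $\bar u$ on $Y$ and to $u$ off $Y$. So the flip is a well-defined involution on gauge classes, and it commutes with restriction to subsets of $I$. It preserves principal minors, because the right-hand side of
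\begin{equation}\label{blockdet}
\det\begin{pmatrix}G&ab^T\\ ba^T&N\end{pmatrix}=\det G\det N-(a^T\mathrm{adj}(G)\,a)(b^T\mathrm{adj}(N)\,b)
\end{equation}
does not change when $G$ is transposed.

We use the following result, \cite[Theorem 1.1]{CGGR}. \emph{Let two finite irreducible matrices have the same principal minors. Then finitely many operations
$$
\begin{pmatrix}G&pq^T\\ uv^T&N\end{pmatrix}\mapsto\begin{pmatrix}G&pu^T\\ qv^T&N^T\end{pmatrix},
$$
each taken with respect to some bipartition of the indices, turn the first matrix into one that is diagonally similar to the second or to its transpose.}

Suppose that the matrix on the left is the conjugate, by a diagonal matrix $D_1\oplus D_2$, of a Hermitian matrix of the form shown in \eqref{blockdet}. Then the matrix on the right is the conjugate, by $D_1\oplus cD_2^{-1}$ for some scalar $c$, of its flip along the second block. Transposition is also a flip, and diagonally similar connected Hermitian matrices are gauge equivalent. Consequently, \emph{finite connected Hermitian matrices with the same principal minors are related, up to gauge, by finitely many flips.}

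To pass to infinite matrices, we record how cuts look from a finite set $F\subset I$. Let
$$
\CC_F(\Gamma)=\{Y\cap F: Y\text{ is a cut of }\Gamma\}.
$$

\begin{lemma}\label{traces}
If $\Gamma$ is connected and $Y$ is a cut, then $\CC_F(\Gamma^Y)$ is determined by $\CC_F(\Gamma)$ and $Y\cap F$.
\end{lemma}

\begin{proof}
Say that two subsets of a set \emph{cross} if they divide it into four non-empty parts. For $G\subset F$, put $t(G)=G\triangle(Y\cap F)$ if $G$ crosses $Y\cap F$ in $F$, and $t(G)=G$ otherwise. We claim that $\CC_F(\Gamma^Y)=t(\CC_F(\Gamma))$. Since $t$ and the flip are involutions, it suffices to prove that $t(Z\cap F)\in\CC_F(\Gamma^Y)$ for every cut $Z$ of $\Gamma$.

Suppose that $Z$ does not cross $Y$. Passing to the complement, we may assume that $Z\subset Y$ or $Z\subset I\setminus Y$. The flip conjugates the rows indexed by $Z$ in the first case and does not change them in the second. So $Z$ remains a cut, as required.

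Suppose that $Z$ crosses $Y$. Set $P_1=Y\cap Z$, $P_2=Y\setminus Z$, $P_3=Z\setminus Y$ and $P_4=I\setminus(Y\cup Z)$. Submodularity of matrix rank gives
$$
r(Y\cap Z)+r(Y\cup Z)\le r(Y)+r(Z)\le2,
$$
and by connectedness both terms on the left are positive. Hence $r(P_1)=1$ and, taking complements, $r(P_i)=1$ for every $i$. Therefore $\Gamma[P_i,P_j]=\gamma_{ij}a_ia_j^*$ for $i\ne j$, with nonzero vectors $a_i$ and $\gamma_{ji}=\bar\gamma_{ij}$. Since $Y$ is a cut, we can choose the gauge so that the $a_i$ and $\gamma_{13},\gamma_{14},\gamma_{23},\gamma_{24}$ are all nonnegative. That $Y$ and $Z$ are cuts then means that
$$
\gamma_{13}\gamma_{24}=\gamma_{14}\gamma_{23}=\gamma_{12}\gamma_{34}.
$$
The flip interchanges $\gamma_{12}$ and $\gamma_{21}$. After the flip, the block between $P_2\cup P_3$ and $P_1\cup P_4$ has the rank of $\left(\begin{smallmatrix}\gamma_{12}&\gamma_{24}\\ \gamma_{13}&\gamma_{34}\end{smallmatrix}\right)$, which is at most $1$. So $Y\triangle Z$ is a cut of $\Gamma^Y$. This settles the case in which $Z\cap F$ crosses $Y\cap F$.

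In the remaining case one of the $P_i$ misses $F$. Then $Z\cap F$ or $F\setminus Z$ equals $P_j\cap F$ for some $j$, and $P_j$ is a cut that does not cross $Y$.
\end{proof}

\begin{lemma}\label{match}
Let $\Gamma,\Gamma'$ be Hermitian matrices on $I$ with the same finite principal minors, and let $F\subset I$ be finite. Then finitely many flips turn $\Gamma$ into a matrix $\Gamma''$ with $\Gamma''[F]\sim\Gamma'[F]$.
\end{lemma}

\begin{proof}
The entries of $\Gamma$ and $\Gamma'$ have the same moduli, so the two matrices have the same connected components. A cut of a component is a cut of the whole matrix, and its flip does not affect the other components. We may thus assume that $\Gamma$ is connected.

For finite $T\supset F$, the families $\CC_F(\Gamma[T])$ decrease as $T$ grows. Being a cut is a condition on $2\times2$ minors, so by compactness of $\{0,1\}^I$ their intersection is $\CC_F(\Gamma)$. The families are finite. Hence there is a finite $T\supset F$ such that $\Delta=\Gamma[T]$ is connected and
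\begin{equation}\label{invariant}
\Gamma[F]\sim\Delta[F],\qquad\CC_F(\Gamma)=\CC_F(\Delta).
\end{equation}
By the theorem of \cite{CGGR}, finitely many flips turn $\Delta$ into $\Gamma'[T]$, up to gauge. Each time $\Delta$ is flipped along a cut $Z$, flip $\Gamma$ along a cut $Y$ with $Y\cap F=Z\cap F$. Such a cut exists by \eqref{invariant}, and \eqref{invariant} persists by Lemma \ref{traces}. At the end we have $\Gamma''[F]\sim\Gamma'[F]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fibre}]
Let $K^Y$ be a flip of $K$. Given $\varphi\in L_2$, choose $c$ with $|c|=1$ and $c\int_Ya\bar\varphi\,d\mu=\int_Ya\varphi\,d\mu$; if the block vanishes, take $a=0$. The function $\tilde\varphi=c\chi_Y\bar\varphi+\chi_{E\setminus Y}\varphi$ has the same norm as $\varphi$, and $\langle K^Y\varphi,\varphi\rangle=\langle K\tilde\varphi,\tilde\varphi\rangle$. So $K^Y\in\KK$, and $K^Y\in[K]$ by \eqref{blockdet}. Thus $\OO(K)\subset[K]$. The set $[K]$ is closed by Proposition \ref{transport}.

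Conversely, let $K'\in[K]$, where $K\ne0$. Write $\rho=\rho_K=\rho_{K'}$ and $\xi=\xi_K$, and take $\psi,\psi'$ as in \eqref{gram}. Let $E_1$ be the Borel set, of full $\xi$-measure, of those $x$ for which $(\psi(x),\psi'(x))$ lies in the support of $(\psi,\psi')_*\xi$. Consider on $E_1$ the matrices
$$
\Gamma(x,y)=\langle\psi(y),\psi(x)\rangle,\qquad\Gamma'(x,y)=\langle\psi'(y),\psi'(x)\rangle .
$$
Their principal minors agree almost everywhere, because the correlation functions do. By continuity of Gram determinants, they agree everywhere on $E_1$. The function
$$
d(x,y)=(1-|\Gamma(x,y)|^2)^{1/2}=\|p_{\psi(x)}-p_{\psi(y)}\|
$$
is a separable pseudometric whose closed sets are Borel. Let $I\subset E_1$ contain one point from each class of the relation $d=0$.

We check that flips on $I$ extend to Borel flips on $E_1$. Let $\widetilde\Gamma$ be a Borel Hermitian matrix on $E_1$ with the same principal minors as $\Gamma$. It is the Gram matrix of unit vectors $\tilde\psi(x)$, two of which are proportional exactly when their indices lie in one class. A cut of $\widetilde\Gamma[I]$ therefore extends to a cut $Y$ of $\widetilde\Gamma$ that is a union of classes. Let $W$ be the closed span of $\tilde\psi(Y)$. The projections to $W$ of the vectors $\tilde\psi(y)$, $y\notin Y$, span at most a line. Hence the $d$-closed set $\{x:\tilde\psi(x)\in W\}$ exceeds $Y$ by at most one class, and $Y$ is Borel. The gauge needed for the flip is read off from one row and one column of the block, so it is Borel as well.

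Let $F_k\subset I$ be increasing finite sets with $d$-dense union. By Lemma \ref{match}, finitely many Borel flips and gauges turn $\Gamma$ into a matrix $\Gamma_k$ with $\Gamma_k[F_k]=\Gamma'[F_k]$. Let $s(x)$ be a Borel choice of a point of $F_k$ nearest to $x$. Since $|\Gamma_k|=|\Gamma'|$, one more gauge, trivial on $F_k$, gives $\Gamma_k(x,s(x))=\Gamma'(x,s(x))$ for all $x$. For either matrix, the Gram vector of $x$ lies at distance $d(x,F_k)$ from its projection onto the Gram vector of $s(x)$. So both $\Gamma_k(x,y)$ and $\Gamma'(x,y)$ lie within $d(x,F_k)+d(y,F_k)$ of
$$
\Gamma'(x,s(x))\,\Gamma'(s(x),s(y))\,\Gamma'(s(y),y).
$$
Thus $\Gamma_k\to\Gamma'$ pointwise. The operators with kernels $\sqrt{\rho(x)\rho(y)}\,\Gamma_k(x,y)$ belong to $\OO(K)$. By dominated convergence, they converge to $K'$ locally in $\scrI_2$. Their local traces equal those of $K'$, so by (G) they converge in $\scrI_{1,\loc}$.
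\end{proof}

\section{Convergence of infinite determinantal measures}

\subsection{Induced processes and finite-rank perturbations}\label{setting}

Let $L$ be the range of a projection $\Pi\in\KK$, and let $H=L+V$, where $V\subset L_{2,\loc}$ has a basis $v_1,\dots,v_m$. For suitable $g$, the product of the infinite determinantal measure $\mathbb B(H,E_0)$ with $\Psi_g$ is finite, and its normalization is the determinantal measure of the projection onto $\sqrt gH$, see \cite{B1}. Convergence of infinite determinantal measures is understood in \cite{B2} as convergence of these normalized products. Theorem \ref{main} applies to them without further assumptions. We now look for conditions in terms of the data $\Pi$, $g$ and $w_i=\sqrt gv_i$.

In this subsection and the next, we are given
\begin{itemize}
\item projections $\Pi_n,\Pi\in\KK$, with ranges $L_n,L$, such that $\Pi_n\to\Pi$ in $\scrI_{1,\loc}$;
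\item Borel functions $g_n,g\colon E\to[0,1]$ such that $g_n\to g$ almost everywhere;
\item vectors $w_i^{(n)}\to w_i$ in $L_2$, $i=1,\dots,m$.
\end{itemize}
Let $Q_n$ be the projection onto the closure of $\sqrt{g_n}L_n+\sum_i\C w_i^{(n)}$, and define $Q$ likewise. The case $m=0$ gives induced processes, and the case $g_n=1$ gives finite-rank perturbations. Define $C_n\colon L_2\oplus\C^m\to L_2$ and $S_n$, $R_{n,\eps}$ by
\begin{gather*}
C_n(\varphi,c)=\sqrt{g_n}\,\Pi_n\varphi+\sum_ic_iw_i^{(n)},\\
S_n=C_nC_n^*=\sqrt{g_n}\,\Pi_n\sqrt{g_n}+\sum_i\langle\,\cdot\,,w_i^{(n)}\rangle w_i^{(n)},\qquad R_{n,\eps}=\chi_{(0,\eps)}(S_n),
\end{gather*}
and define $C$ and $S$ likewise. Then $Q_n=\chi_{(0,\infty)}(S_n)$. Projections that converge weakly to a projection converge strongly, so $\Pi_n\to\Pi$, $C_n^*\to C^*$ and $S_n\to S$ strongly. Moreover, for bounded $h\ge0$,
\begin{equation}\label{xiS}
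\xi_{S_n}(h)=\xi_{\Pi_n}(hg_n)+\sum_i\|\sqrt h\,w_i^{(n)}\|^2 .
\end{equation}
In particular, $\xi_{S_n}(B)\to\xi_S(B)$ for every bounded Borel set $B$.

\begin{theorem}\label{criterion}
Assume that $Q_n,Q\in\KK$. The following are equivalent:
\begin{enumerate}
\item $\Prob_{Q_n}\to\Prob_Q$ weakly;
\item $\Prob_{Q_n}\to\Prob_Q$ in total variation on every bounded Borel set;
\item $Q_n\to Q$ in $\scrI_{1,\loc}$;
\item $\lim\limits_{\eps\to0}\limsup\limits_{n\to\infty}\tr\chi_BR_{n,\eps}\chi_B=0$ for every bounded Borel set $B$.
\end{enumerate}
\end{theorem}

The proof rests on a lemma about arbitrary positive operators.

\begin{lemma}\label{support}
Let positive operators $S_n$ on $L_2$ converge strongly to $S$. Put $Q_n=\chi_{(0,\infty)}(S_n)$, $Q=\chi_{(0,\infty)}(S)$ and $R_{n,\eps}=\chi_{(0,\eps)}(S_n)$. For a bounded Borel function $h\ge0$ with $\xi_Q(h)<\infty$, the following are equivalent:
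\begin{enumerate}
\item[(i)] $\xi_{Q_n}(h)\to\xi_Q(h)$;
\item[(ii)] $\xi_{S_n}(h)\to\xi_S(h)$ and $\lim_{\eps\to0}\limsup_n\xi_{R_{n,\eps}}(h)=0$;
\item[(iii)] $\sqrt hQ_n\sqrt h\to\sqrt hQ\sqrt h$ in $\scrI_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c>\sup_n\|S_n\|$. Define measures on $(0,c]$ by
$$
\lambda_n(J)=\tr\sqrt h\,\chi_J(S_n)\sqrt h,
$$
and define the finite measure $\lambda$ likewise. If $\theta\ge0$ is continuous on $[0,c]$ and $\theta(0)=0$, then $\theta(S_n)\to\theta(S)$ strongly, so $\liminf\lambda_n(\theta)\ge\lambda(\theta)$ by (G). By monotone approximation, this inequality holds for every continuous $\theta\ge0$ on $(0,c]$. Applying it to $\theta$ and to $\Theta-\theta$, we find that, for bounded continuous functions $0\le\theta\le\Theta$ on $(0,c]$,
\begin{equation}\label{squeeze}
\lambda_n(\Theta)\to\lambda(\Theta)\quad\text{implies}\quad\lambda_n(\theta)\to\lambda(\theta).
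\end{equation}
Put $\theta_\eps(t)=\min(t/\eps,1)$.

Assume (i), and use \eqref{squeeze} with $\Theta=1$. The choice $\theta=t/c$ gives the first half of (ii). The choice $\theta=1-\theta_{2\eps}$ gives the second, because $\chi_{(0,\eps)}\le2(1-\theta_{2\eps})$ and $\lambda(1-\theta_{2\eps})\to0$ as $\eps\to0$.

If $\xi_{S_n}(h)\to\xi_S(h)$, then \eqref{squeeze} with $\Theta=t/\eps$, together with (G), gives
\begin{equation}\label{theta}
\sqrt h\,\theta_\eps(S_n)\sqrt h\to\sqrt h\,\theta_\eps(S)\sqrt h\ \text{ in }\scrI_1 .
\end{equation}
Since $0\le Q_n-\theta_\eps(S_n)\le R_{n,\eps}$ and $\lambda(1-\theta_\eps)\to0$, we see that (ii) implies (iii). Clearly (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Lemma \ref{support} with $h=\chi_B$ shows that (3) and (4) are equivalent. By Proposition \ref{transport}, (3) implies (2), and (2) implies (1). If (1) holds, then $\xi_{Q_n}(h)\to\xi_Q(h)$ for all nonnegative $h\in C_c(E)$ by (U), and Lemma \ref{support} gives (3).
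\end{proof}

\subsection{The admissible loss of trace}

Assume that $\xi_\Pi(1-g)<\infty$, and set
\begin{gather*}
\delta=\limsup_{n\to\infty}\tr\sqrt{1-g_n}\,\Pi_n\sqrt{1-g_n}-\tr\sqrt{1-g}\,\Pi\sqrt{1-g},\\
\kappa=\dim\ker\bigl(C|_{L\oplus\C^m}\bigr).
\end{gather*}
By (G) we have $\delta\ge0$. On $L\oplus\C^m$, the operator $C^*C$ differs from the identity by a compact operator. Hence $\kappa<\infty$, and the nonzero spectrum of $S$ is bounded away from $0$. Propositions II.2.3, II.2.5 and II.2.6 concern the case $g_n=g$, $\kappa=0$, $\delta=0$.

\begin{theorem}\label{threshold}
Assume that $\delta<\infty$.
\begin{enumerate}
\item There is $\eps>0$ such that, for all large $n$, we have $Q_n,Q\in\KK$ and
$$
\rk R_{n,\eps}\le\lfloor\delta\rfloor+\kappa,
$$
and such that $Q_n-R_{n,\eps}\to Q$ in $\scrI_{1,\loc}$.
\item If $\kappa=0$ and $\delta<1$, then all the statements of Theorem \ref{criterion} hold.
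\end{enumerate}
\end{theorem}

{\bf Remark.} Both parts are optimal. On $E=[1,\infty)$ with Lebesgue measure, take $m=0$, $L_n=\C x^{-1/2-1/n}$ and $g_n=g=e^{-x}$. Then $\Pi=Q=0$, $\kappa=0$ and $\delta=1$, while $Q_n$ converges to the projection onto $\C x^{-1/2}e^{-x/2}$. Next take $L_n=0$, $m=1$ and $w_1^{(n)}=v/n$ with $v\neq0$. Then $\delta=0$, $\kappa=1$, and again there is an error of rank one. Direct sums of these examples attain the bound in (1).

\begin{proof}
Put $r=\lfloor\delta\rfloor+\kappa+1$, and suppose that the rank bound fails for every $\eps$. The operators $S_n$ and $C_n^*C_n$ are unitarily equivalent off their null spaces. So, along a subsequence, there are orthonormal vectors $e_{n,1},\dots,e_{n,r}\in L_n\oplus\C^m$ with $C_ne_{n,j}\to0$. We may assume that $e_{n,j}\to e_j$ weakly. Since $\Pi_n$ and $C_n^*$ converge strongly, we have $e_j\in L\oplus\C^m$ and $Ce_j=0$. The $e_j$ thus span a space of dimension at most $\kappa$. After applying one unitary $r\times r$ matrix to all our systems, we have $e_1=\dots=e_{r-\kappa}=0$.

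For $j\le r-\kappa$, the $\C^m$-component of $e_{n,j}$ tends to $0$. The components $\ell_{n,j}\in L_n$ are therefore asymptotically orthonormal, tend to $0$ weakly, and satisfy $\|\sqrt{g_n}\,\ell_{n,j}\|\to0$. Hence $\|\sqrt{1-g_n}\,\ell_{n,j}\|\to1$.

Let $\varphi_1,\dots,\varphi_N\in L$ be orthonormal. Since $\Pi_n\varphi_i\to\varphi_i$, the vectors $\Pi_n\varphi_i$ and $\ell_{n,j}$ together form an asymptotically orthonormal system in $L_n$. Along our subsequence, it follows that
$$
\liminf\tr\Pi_n(1-g_n)\Pi_n\ge r-\kappa+\sum_{i\le N}\|\sqrt{1-g}\,\varphi_i\|^2 .
$$
Taking the supremum over the systems $(\varphi_i)$, we get $\delta\ge r-\kappa=\lfloor\delta\rfloor+1$. This contradiction proves the rank bound.

Decrease $\eps$ so that $S$ has no spectrum in $(0,2\eps)$. The inequalities $Q\le S/\eps$ and $Q_n\le S_n/\eps+R_{n,\eps}$ show that $Q\in\KK$ and that $Q_n\in\KK$ for large $n$. Furthermore,
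$$
(2\theta_{2\eps}-\theta_\eps)(S_n)\le Q_n-R_{n,\eps}\le\theta_\eps(S_n).
$$
By \eqref{theta}, both outer terms converge to $Q$ in $\scrI_{1,\loc}$, and then so does the middle one. This proves (1). In case (2) we have $R_{n,\eps}=0$ for large $n$.
\end{proof}

\subsection{Induced processes without assumptions on the kernels}

For continuous $g$, the results of Section 2 let us dispense with convergence of operators altogether.

\begin{corollary}
Let $\Pi_n,\Pi\in\KK$ be projections such that $\Prob_{\Pi_n}\to\Prob_\Pi$ weakly. Let $g\colon E\to[0,1]$ be continuous, and assume that $c=\inf_n\Ex_{\Pi_n}\Psi_g>0$. Then $\Ex_\Pi\Psi_g\ge c$ and, weakly,
$$
\frac{\Psi_g\Prob_{\Pi_n}}{\Ex_{\Pi_n}\Psi_g}\to\frac{\Psi_g\Prob_\Pi}{\Ex_\Pi\Psi_g}.
$$
\end{corollary}

\begin{proof}
The first claim holds because $\Psi_g$ is upper semicontinuous. By \eqref{gen}, we have $\xi_{\Pi_n}(1-g)<\infty$, and $\Ex_{\Pi_n}\Psi_g$ is the determinant of the positive contraction $\Pi_ng\Pi_n$ on $L_n$. Thus $S_n=\sqrt g\,\Pi_n\sqrt g$ has no spectrum in $(0,c)$. By Proposition II.3.7, the $n$-th normalized measure is $\Prob_{Q_n}$, where $Q_n$ is the projection onto $\sqrt gL_n$.

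It suffices to argue along subsequences. By \eqref{subseq}, we may assume that $U_n\Pi_nU_n^*\to\Pi'\in[\Pi]$, with $U_n$ asymptotically local. Since $\rho_{\Pi'}=\rho_\Pi$ and $|\Pi'(x,y)|=|\Pi(x,y)|$, the positive operator $\Pi'-\Pi'^2$ has zero local traces. So $\Pi'$ is a projection, and the convergence is strong.

Freezing $\sqrt g$ on the cells, we see that $U_n\sqrt g\,U_n^*\to\sqrt g$ strongly. Hence $\widetilde S_n=U_nS_nU_n^*$ converges strongly to $S'=\sqrt g\,\Pi'\sqrt g$. Freezing a nonnegative $h\in C_c(E)$ in the same way, we get
$$
\xi_{\widetilde S_n}(h)=\xi_{\Pi_n}(gh)+o(1)\to\xi_\Pi(gh)=\xi_{S'}(h).
$$
The first paragraph also applies to $\Pi'$. So $Q'=\chi_{(0,\infty)}(S')$ lies in $\KK$, and $\Prob_{Q'}$ is the normalization of $\Psi_g\Prob_{\Pi'}=\Psi_g\Prob_\Pi$. Lemma \ref{support} gives $U_nQ_nU_n^*\to Q'$ in $\scrI_{1,\loc}$, and Theorem \ref{main} gives $\Prob_{Q_n}\to\Prob_{Q'}$.
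\end{proof}

\section{Weak compactness and convergence in the space of finite measures}

\subsection{A criterion for tightness}

Let $f\ge0$ be a continuous function on $E$, possibly unbounded, and put $\hat f=\min(f,1)$. Let $\Mfin(E)$ be the space of finite measures on $E$ with the weak topology. Following \cite{B2}, assign to a configuration $X$ with $\#_f(X)<\infty$ the measure
$$
\sigma_f(X)=\sum_{x\in X}f(x)\delta_x\in\Mfin(E).
$$
For bounded $f$, the sufficiency statements below are Propositions II.3.1, II.3.2 and II.3.5.

\begin{proposition}\label{tight}
Let $K,K_n,K_\alpha\in\KK$.
\begin{enumerate}
\item The map $\sigma_f$ is defined $\Prob_K$-almost surely if and only if $\xi_K(\hat f)<\infty$. In the next two items this is assumed for all the operators.
\item The family $(\sigma_f)_*\Prob_{K_\alpha}$ is tight if and only if
$$
\sup_\alpha\xi_{K_\alpha}(\hat f)<\infty\quad\text{and}\quad\inf_{B\text{ compact}}\ \sup_\alpha\,\xi_{K_\alpha}(\hat f\chi_{E\setminus B})=0 .
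$$
\item Let $\Prob_{K_n}\to\Prob_K$ weakly. Then $(\sigma_f)_*\Prob_{K_n}\to(\sigma_f)_*\Prob_K$ weakly if and only if $\xi_{K_n}(\hat f)\to\xi_K(\hat f)$.
\end{enumerate}
\end{proposition}

{\bf Remark.} If $f>0$, then convergence of the measures $(\sigma_f)_*\Prob_{K_n}$ to $(\sigma_f)_*\Prob_K$ implies $\Prob_{K_n}\to\Prob_K$. In this case (3) and Theorem \ref{main} describe it entirely in terms of the operators.

\begin{proof}
For $0\le h\le1$, formula \eqref{gen} and the inequality $1-e^{-h}\ge h/2$ give
\begin{equation}\label{laplace}
1-\xi_K(h)\le\Ex_Ke^{-\#_h}\le e^{-\xi_K(h)/2}.
\end{equation}
Since $\#_f$ and $\#_{\hat f}$ are finite on the same configurations, (1) follows.

By Prohorov's theorem, a family of random finite measures $\eta_\alpha$ is tight if and only if the masses $\eta_\alpha(E)$ are tight and $\eta_\alpha(E\setminus B)\to0$ in probability, uniformly in $\alpha$, as the compact set $B$ increases to $E$. For $\eta_\alpha=\sigma_f(X)$, this pair of conditions does not change when $f$ is replaced by $\hat f$. Indeed, $\min(\#_{f\chi_D},1)=\min(\#_{\hat f\chi_D},1)$ for every $D$, and on a compact set $f$ is at most a constant multiple of $\hat f$. For $\hat f$, the two conditions are equivalent to those of (2), by (U) and \eqref{laplace} respectively.

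The variable $\#_{\hat f}$ is the integral of the bounded continuous function $1/\max(f,1)$ against $\sigma_f(X)$. Necessity in (3) therefore follows from (U). Conversely, the measures $\hat f\xi_{K_n}$ converge vaguely to $\hat f\xi_K$. If their total masses converge too, then the conditions of (2) hold. Every limit point of the tight sequence $(\sigma_f)_*\Prob_{K_n}$ equals $(\sigma_f)_*\Prob_K$, because $\int h\,d\sigma_f(X)=\#_{hf}(X)$ converges in law for each $h\in C_c(E)$.
\end{proof}

\subsection{Application to infinite determinantal measures}

We return to the setting of Subsection \ref{setting}.

\begin{theorem}\label{final}
Assume that the equivalent statements of Theorem \ref{criterion} hold and that $\xi_Q(\hat f)<\infty$. The following are equivalent:
\begin{enumerate}
\item the measures $(\sigma_f)_*\Prob_{Q_n}$ are defined for large $n$ and converge weakly to $(\sigma_f)_*\Prob_Q$;
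\item $\hat f^{1/2}Q_n\hat f^{1/2}\to\hat f^{1/2}Q\hat f^{1/2}$ in $\scrI_1$;
\item $\WW_{\hat f}(\Prob_{Q_n},\Prob_Q)\to0$;
\item $\xi_{\Pi_n}(\hat fg_n)\to\xi_\Pi(\hat fg)$ and $\lim\limits_{\eps\to0}\limsup\limits_{n\to\infty}\xi_{R_{n,\eps}}(\hat f)=0$.
\end{enumerate}
If $\kappa=0$, $\delta<1$ and $\xi_\Pi(\hat fg)<\infty$, then both assumptions are automatically satisfied, and each of these statements is equivalent to the single relation
$$
\tr(\hat fg_n)^{1/2}\,\Pi_n\,(\hat fg_n)^{1/2}\to\tr(\hat fg)^{1/2}\,\Pi\,(\hat fg)^{1/2}.
$$
\end{theorem}

{\bf Remark.} Proposition II.3.13 obtains (1) when $g_n=g$, $\kappa=\delta=0$ and $\sqrt f\,\Pi_n\sqrt f\to\sqrt f\,\Pi\sqrt f$ in $\scrI_1$. The last assumption implies the displayed relation, since $\hat fg\le f$.

\begin{proof}
By Proposition \ref{tight}, statement (1) is equivalent to $\xi_{Q_n}(\hat f)\to\xi_Q(\hat f)$. By Lemma \ref{support} and \eqref{xiS}, this is equivalent to (2) and to (4). Statement (2) implies (3) by Proposition \ref{transport}, and (3) implies (1) because
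$$
|\xi_{Q_n}(\hat f)-\xi_Q(\hat f)|\le\WW_{\hat f}(\Prob_{Q_n},\Prob_Q).
$$
If $\kappa=0$ and $\delta<1$, then Theorem \ref{threshold} and its proof give the statements of Theorem \ref{criterion}, as well as $Q\le S/\eps$ and $R_{n,\eps}=0$ for small $\eps$ and large $n$. So $\xi_Q(\hat f)<\infty$ by \eqref{xiS}, and the second condition in (4) holds automatically.
\end{proof}

\end{document}
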